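\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathrm{union}}
\newcommand{\pa}{\mathrm{Pa}}

\title{A Short Proof of Consistency for the Joint Estimation\\
of Multiple Directed Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $\ell_0$-penalized maximum likelihood estimator of Wang,
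Segarra and Uhler for several Gaussian directed acyclic graph (DAG) models with
a common unknown order. We give a short, self-contained proof of their theorem
that this estimator converges in Frobenius norm at a rate governed by the total
sample size and has the right number of edges up to constants. The proof
evaluates the likelihood midway between the estimate and the truth, in
coordinates where the negative log-likelihood is convex. This reduces the error
to a sum of likelihood ratio statistics whose exponential moments are explicit.
As a by-product, the Frobenius bound needs no beta-min, overlap or minimality
condition. Our failure probability is smaller than the one derived in the
original proof. The value $e^{-cp}$ printed in the original statement, where
$p$ is the number of nodes, follows when $p$ is at most of the order of the
sample size per DAG; we show that it is false in general.
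\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 62F12; secondary 62F30.

\noindent\textbf{Keywords:} Directed acyclic graph, penalized likelihood,
likelihood ratio statistic, high-dimensional statistics.

\tableofcontents

\section{Introduction}

A Gaussian directed acyclic graph (DAG) model describes each of $p$ variables by
a linear regression on some of the variables that precede it. When the order is
unknown, a standard way to learn the model is to maximize the likelihood with a
penalty on the number of edges~\cite{chickering}. The high-dimensional theory of
this estimator is due to van de Geer and B\"uhlmann~\cite{vdGB}. Its main
difficulty is that the order is chosen from the data, so that the regressions
associated with all $p!$ permutations have to be controlled simultaneously.

Data often come in $K$ groups, such as tissues or disease subtypes, whose DAGs
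are different but related. Wang, Segarra and Uhler~\cite{WSU} proposed to fit
the $K$ DAGs with one order and to penalize the size of their union. Their main
theorem \cite[Theorem~4.9]{WSU} bounds the error of this estimator in terms of
the total sample size $n$. Its proof follows the plan of~\cite{vdGB}. The
likelihood is Taylor expanded, and three random events control the resulting
correlations, the residual variances and the design. The variances are treated
by truncation and a multivariate Gaussian approximation taken from~\cite{cai}.
The bound obtained in this way involves the size of a graph that depends on the
estimated order, and a beta-min condition is needed to remove that term.

Related guarantees are available for other estimators and models. Aragam et
al.~\cite{AAZ} analyzed penalized least squares for one DAG, and Chen et
al.~\cite{chen} an $\ell_1/\ell_2$ penalty for several. Bayesian methods for
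multiple DAGs are studied in~\cite{leecao,chang}, early stopping of integer
programs in~\cite{xu}, and generalized linear DAGs in~\cite{deng}. We are not
aware of another proof of the theorem in~\cite{WSU}.

In this paper, we give a proof based on two observations. First, the negative
log-likelihood is a quadratic form plus a convex function of the scaled Cholesky
factor. By the parallelogram law, the error is therefore bounded in terms of the
likelihood at the midpoint between the estimate and the truth, and that
likelihood is bounded by classical likelihood ratio statistics. Second, the rate
to be proved is never smaller than $p\log p/n$, so a plain union bound over all
$p!$ orders is affordable. For a fixed order the residuals are independent, and
a single exponential moment handles all nodes and groups. No expansion,
truncation or Gaussian approximation is needed, the variances require no
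separate deviation bound, and the beta-min condition is used only to count edges
at the very end. We use no lemma from~\cite{WSU} or~\cite{vdGB}.

The individual tools are known. The convex parametrization appears
in~\cite{stadler} for regression and in~\cite{AZ,xu} for DAGs. Averaging an
estimator with the truth is a familiar device for maximum likelihood over convex
classes~\cite{vdG}. Markov's inequality for a weighted sum of square roots of
likelihood ratios is the method of Barron and Cover~\cite{BC}, and exact moments
of Gaussian likelihood ratios are classical~\cite{anderson}. The final count of
edges is that of~\cite{vdGB,WSU}. Our contribution is to combine these tools
into a short proof.

One part of the original statement has to be corrected. It asserts a failure
probability of $\exp(-cp)$, whereas the proof in \cite[Section~A.2.2]{WSU}
arrives at $\exp(-c\log p)$. We obtain $p^{-p}+\exp(-\min_k n_k)$, where $n_k$
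is the size of group $k$. This always improves on $\exp(-c\log p)$, and it gives
$\exp(-cp)$ when $p=\mathcal{O}(n/K)$. An example shows that $\exp(-cp)$ cannot
hold in general.

The rest of the paper proceeds as follows. Section~\ref{sec:prelim} defines the
models and the estimator. Section~\ref{sec:theory} states the conditions and the
theorem and compares them with~\cite{WSU}. Section~\ref{sec:discussion} contains
closing remarks, and the Appendix contains all proofs.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:sem} fixes notation for the models, and Section~\ref{sec:est}
recalls the estimator of~\cite{WSU}.

\subsection{Collections of DAGs and structural equation models}\label{sec:sem}

For a DAG $\G$ on $[p]=\{1,\dots,p\}$, we write $|\G|$ for its number of edges
and $\pa_j(\G)$ for the parents of node $j$. A matrix $A\in\R^{p\times p}$
defines the graph with an edge $i\to j$ whenever $A_{ij}\neq0$. A graph or
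matrix is \emph{consistent} with a permutation $\pi$ if $\pi(i)<\pi(j)$ for
every edge $i\to j$. Such a matrix $A$ and a positive diagonal matrix $\Omega$
define a linear structural equation model (SEM), namely the centered Gaussian
distribution with precision matrix
\[
\Theta(A,\Omega)=(I-A)\Omega^{-1}(I-A)^T .
\]
We denote the $j$th column of $A$ by $a_j$ and the $j$th diagonal entry of
$\Omega$ by $\omega_j$.

We observe independent matrices $X^{(k)}\in\R^{n_k\times p}$, $k\in[K]$, with
columns $X_j^{(k)}$. The rows of $X^{(k)}$ are i.i.d.\ $\N(0,\Sigma_0^{(k)})$,
where $(\Sigma_0^{(k)})^{-1}=\Theta(A_0^{(k)},\Omega_0^{(k)})$. The DAGs
$\G_0^{(k)}$ of the matrices $A_0^{(k)}$ are consistent with a common
permutation $\pi_0$, and their union $\G_0^\un$ has at least one edge. We put
\[
n=\sum_k n_k,\qquad w_k=\frac{n_k}{n},\qquad m=\min_k n_k,\qquad
s_0=|\G_0^\un|,\qquad
\rho=\frac{\log p}{n}\Big(\frac{p}{s_0}\vee1\Big).
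\]

For any permutation $\pi$, the population regressions of each variable on its
predecessors give the unique pair $(A_{0\pi}^{(k)},\Omega_{0\pi}^{(k)})$ that is
consistent with $\pi$ and has precision matrix $(\Sigma_0^{(k)})^{-1}$. Its
coefficient vectors are $a_{0j\pi}^{(k)}$, its residual variances are
$\omega_{0j\pi}^{(k)}\le[\Sigma_0^{(k)}]_{jj}$, and its graph is
$\G_{0\pi}^{(k)}$. The union of these $K$ graphs is $\G_{0\pi}^\un$. For
$\pi=\pi_0$ we recover the true parameters.

\subsection{Joint $\ell_0$-penalized maximum likelihood estimator}\label{sec:est}

With $\Theta=\Theta(A,\Omega)$, let
$\ell_{n_k}(X^{(k)};A,\Omega)=\log\det\Theta-
\operatorname{trace}(X^{(k)T}X^{(k)}\Theta)/n_k$. The estimator
$\{\hat\pi,(\hat A^{(k)},\hat\Omega^{(k)})_{k=1}^K\}$ is any solution of
\begin{equation}\label{eq:est}
\max_{\pi,\,(A^{(k)},\Omega^{(k)})_{k=1}^K}\;
\sum_{k=1}^K w_k\,\ell_{n_k}(X^{(k)};A^{(k)},\Omega^{(k)})
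-\lambda^2\Big\|\sum_{k=1}^K|A^{(k)}|\Big\|_0 ,
\end{equation}
where each $A^{(k)}$ is consistent with $\pi$ and has in-degree at most $d$, and
each $\Omega^{(k)}$ is positive diagonal. The penalty counts the edges in the
union of the $K$ graphs, and we write $\hat\G$ for this union at the solution. A
solution exists almost surely when $d<m$. As in~\cite{vdGB,WSU}, the true model
is taken to be feasible, that is, each $\G_0^{(k)}$ has in-degree at most $d$.

\section{Consistency guarantees}\label{sec:theory}

We state the theorem in Section~\ref{sec:main} and discuss its probability and
its constants in Section~\ref{sec:conditions}.

\subsection{Statistical consistency of the joint estimator}\label{sec:main}

The following are Conditions~4.1--4.8 of~\cite{WSU}, in the same order. They
refer to a sequence of problems with $p\to\infty$, along which all constants
stay fixed.

\begin{condition}\label{c:min}
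Each true DAG is a minimal-edge I-MAP, i.e.,
$|\G_0^{(k)}|\le|\G_{0\pi}^{(k)}|$ for all $k$ and $\pi$.
\end{condition}

\begin{condition}\label{c:var}
The diagonal entries of all $\Sigma_0^{(k)}$ are at most a constant $\sigma_0^2$.
\end{condition}

\begin{condition}\label{c:eig}
The eigenvalues of all $\Sigma_0^{(k)}$ are at least a constant
$\Lambda_{\min}>0$.
\end{condition}

\begin{condition}\label{c:d}
For a constant $\alpha$, we have $d\le\alpha m/\log p$.
\end{condition}

\begin{condition}\label{c:d0}
For constants $\tilde\alpha$ and $c_s>2$, and for all $\pi$ and $j$,
\[
|\pa_j(\G_{0\pi}^\un)|+c_s\le\tilde\alpha\min\Big\{
\Big(\frac{n}{K^7(\log p)^3}\Big)^{1/3},\;
\frac{n}{K^7(\log n)^2\log p}\Big\}.
\]
\end{condition}

\begin{condition}\label{c:K}
We have $K=o(\log p)$ and $n_1\asymp\dots\asymp n_K$; in particular,
$m\ge c_0n/K$ for a constant $c_0>0$.
\end{condition}

\begin{condition}\label{c:overlap}
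For a constant $c_t$ and all $\pi$, we have
$|\G_{0\pi}^\un|\le c_t\sum_k w_k|\G_{0\pi}^{(k)}|$.
\end{condition}

\begin{condition}\label{c:beta}
For constants $0\le\eta_1<1$ and $\eta_0>0$ with $\eta_0^2<(1-\eta_1)/c_t$, and
for all $\pi$ and $k$, at least $(1-\eta_1)|\G_{0\pi}^{(k)}|$ entries of
$A_{0\pi}^{(k)}$ exceed $\sqrt\rho/\eta_0$ in absolute value.
\end{condition}

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c:var}--\ref{c:K}, and let $\lambda^2=L\rho$ with
$L\ge32$. There is a constant $C$, depending only on $\sigma_0$,
$\Lambda_{\min}$, $\alpha$, $\tilde\alpha$ and $c_0$, such that for all large
$p$, with probability at least $1-p^{-p}-e^{-m}$, every solution
of~\eqref{eq:est} satisfies $|\hat\G|\le4s_0$ and
\begin{equation}\label{eq:frob}
\sum_{k=1}^K w_k\|\hat A^{(k)}-A_{0\hat\pi}^{(k)}\|_F^2+
\sum_{k=1}^K w_k\|\hat\Omega^{(k)}-\Omega_{0\hat\pi}^{(k)}\|_F^2
\le C\lambda^2s_0 .
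\end{equation}
If Conditions~\ref{c:min}, \ref{c:overlap} and~\ref{c:beta} hold as well, then
on the same event
\begin{equation}\label{eq:edges}
\frac{s_0}{c_t}\le|\G_{0\hat\pi}^\un|\le
\frac{c_t(4+CL\eta_0^2)}{1-\eta_1}\,s_0,
\qquad
|\hat\G|\ge\Big(\frac{1-\eta_1}{c_t}-CL\eta_0^2\Big)s_0 .
\end{equation}
In particular, if $L=\mathcal{O}(1)$ and $\eta_0^2\le(1-\eta_1)/(2CLc_t)$, then
$|\hat\G|\asymp|\G_{0\hat\pi}^\un|\asymp|\G_0^\un|$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:proof}. The
bound~\eqref{eq:frob} and the last assertion are the two conclusions of
\cite[Theorem~4.9]{WSU}.

\subsection{Conditions and constants in Theorem~\ref{thm:main}}
\label{sec:conditions}

Conditions~\ref{c:d}--\ref{c:K} enter the proof only through three simple
inequalities. Let $d_0$ be the largest in-degree of any $\G_{0\pi}^{(k)}$, and
put $s=d+d_0+1$ and $\gamma=\alpha+\tilde\alpha/c_0$. The second term in
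Condition~\ref{c:d0} gives $d_0+1\le(\tilde\alpha/c_0)m/\log p$. Together with
Condition~\ref{c:d} and $K=o(\log p)$, this shows that for large $p$,
\begin{equation}\label{eq:used}
s\log p\le\gamma m,\qquad K\le\log p,\qquad Ks\le m/4 .
\end{equation}

\begin{remark}[Probability]
The first term in Condition~\ref{c:d0} forces
$m\ge c_0(2/\tilde\alpha)^3(\log p)^3$. Hence $p^{-p}+e^{-m}$ is eventually
smaller than $\exp(-c\log p)$ for every $c$. If $p=\mathcal{O}(n/K)$, it is at
most $\exp(-cp)$ for some $c>0$. Since $\lambda^2s_0\ge p\log p/n$ and
$K\le\log p$, this covers every regime in which the right-hand side
of~\eqref{eq:frob} stays bounded. Example~\ref{ex}(i) shows that $\exp(-cp)$
fails, already for $K=1$, when $p$ is of larger order than $n\log p$. We make no
claim about $\exp(-cp)$ between these two ranges.
\end{remark}

\begin{remark}[Constants]
The statement in~\cite{WSU} leaves its constants implicit. Its proof takes the
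constant in $\lambda^2\asymp\rho$ large and $\eta_0$ small
\cite[Theorem~A.8 and Section~A.2.2]{WSU}, and it also takes $\alpha$ and
$\tilde\alpha$ small \cite[Lemma~A.5]{WSU}. Here $\alpha$ and $\tilde\alpha$ are
arbitrary, the threshold for $L$ is universal, and $\eta_0$ has to be small only
for the lower bound on $|\hat\G|$. Example~\ref{ex}(ii) shows that an upper
bound on $L\eta_0^2$ is necessary for that lower bound.
\end{remark}

\begin{example}\label{ex}
Let $K=d=1$, let $p$ be odd, and let $(\log p)^4\le n=o(p/\log p)$. Fix any
$\eta_0\in(0,1)$ and $L>0$, and set $\lambda^2=L\rho$. Take $\Omega_0=I$, and
let $\G_0$ consist of the edges $2i-1\to2i$ for $i\le(p-1)/2$, each with weight
$2\sqrt\rho/\eta_0$. We verify in Appendix~\ref{app:example} that
Conditions~\ref{c:min}--\ref{c:beta} hold for large $p$, with arbitrarily small
$\alpha$ and $\tilde\alpha$, and that the following statements are true.
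\begin{itemize}
\item[(i)] For every constant $C$, the bound~\eqref{eq:frob} is violated by all
solutions with probability at least $e^{-o(p)}$.
\item[(ii)] If $L\eta_0^2$ exceeds a universal constant, then $\hat\G$ has no
edges with probability tending to one.
\end{itemize}
\end{example}

\section{Discussion}\label{sec:discussion}

We have derived the consistency of the joint $\ell_0$-penalized estimator from
one convexity inequality, one exponential moment and a standard bound on
Gaussian designs. The argument also separates the roles of the assumptions. The
inequality $|\hat\G|\le4s_0$ and the in-sample error bound in
Lemma~\ref{lem:basic} hold for arbitrary positive definite covariance matrices.
Conditions~\ref{c:var} and~\ref{c:eig} and the sparsity of the graphs
$\G_{0\pi}^{(k)}$ convert the in-sample error into Frobenius norm. Minimality,
overlap and beta-min serve only to give~\eqref{eq:edges}. For $K=1$ and large
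$p$, the inequalities~\eqref{eq:used} follow from the conditions of~\cite{vdGB},
so the same argument also proves \cite[Theorem~3.1]{vdGB}.

Two questions remain. The exponential moment is computed from the Gaussian
distribution, and it would be useful to have an equally short bound for other
errors. It would also be of interest to know whether~\eqref{eq:frob} requires
any bound on the in-degree of $\G_{0\pi}^{(k)}$ for permutations other than
$\pi_0$.

\appendix

\section{Theoretical analysis}\label{app}

The proof uses two random events, introduced in Section~\ref{app:events}. On the
first, certain likelihood ratio statistics are small for all orders and graphs;
by convexity, this bounds both the in-sample error and the number of estimated
edges. On the second, sample and population norms of sparse vectors are
comparable. Section~\ref{app:proof} deduces Theorem~\ref{thm:main}, and
Section~\ref{app:example} treats Example~\ref{ex}. We assume~\eqref{eq:used} in
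Sections~\ref{app:events} and~\ref{app:proof}, and $\|\cdot\|$ denotes the
Euclidean norm of a vector.

To an SEM $(A,\Omega)$ we associate the matrix $B=(I-A)\Omega^{-1/2}$. Its
columns are $b_j=(e_j-a_j)/\sqrt{\omega_j}$, its diagonal entries are
$B_{jj}=\omega_j^{-1/2}$, and $\Theta(A,\Omega)=BB^T$. Hats and subscripts carry
over from $(A,\Omega)$ to $B$, and $\mathbf B$ stands for a collection
$(B^{(k)})_{k=1}^K$. Each $B^{(k)}$ is triangular after reordering, so
\begin{equation}\label{eq:F}
-n\sum_k w_k\,\ell_{n_k}(X^{(k)};A^{(k)},\Omega^{(k)})
=\sum_{k,j}\Big(\|X^{(k)}b_j^{(k)}\|^2-2n_k\log B_{jj}^{(k)}\Big)
=:F(\mathbf B).
\end{equation}
The likelihood depends only on the precision matrices. Hence
$F(\mathbf B_{0\pi})$ does not depend on $\pi$.

\subsection{Random events}\label{app:events}

\subsubsection{Random event $\Ev_1$}

For a subspace $V\subset\R^N$ and a vector $z\notin V$, let $R$ be the squared
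distance from $z$ to $V$, and define
\begin{equation}\label{eq:W}
W(z,V):=\|z\|^2-\min_{t>0,\,v\in V}\big\{\|tz-v\|^2-2N\log t\big\}
=\|z\|^2-N-N\log(R/N).
\end{equation}
The equality holds because the minimum over $v$ is $t^2R-2N\log t$, which is
smallest at $t^2=N/R$. Thus $W$ is twice the log-likelihood ratio for testing
$\N(0,I_N)$ against the family $\N(\mu,\sigma^2I_N)$ with $\mu\in V$ and
$\sigma>0$.

\begin{lemma}\label{lem:mgf}
Let $N\ge4$, let $V$ be a fixed subspace of dimension $r\le N/4$, and let
$z\sim\N(0,I_N)$. Then $\E\,e^{W(z,V)/4}\le e^{r+1}$.
\end{lemma}

\begin{proof}
Put $y=(N-r)/2$ and $x=y-N/4$, so that $1/2\le N/8\le x\le N/4$ and $y\le3x$.
Multiplying the density of $z$ by $e^{\|z\|^2/4}$ gives $2^{N/2}$ times the
density of $\sqrt2z$. Since $R\sim\chi^2_{2y}$ satisfies
$\E R^{-q}=2^{-q}\Gamma(y-q)/\Gamma(y)$ for $q<y$, we obtain
\[
\E\,e^{W/4}=(N/e)^{N/4}\,2^{N/2}\,\E(2R)^{-N/4}
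=(N/e)^{y-x}\,\frac{\Gamma(x)}{\Gamma(y)} .
\]
Stirling's formula states that
$1\le\Gamma(u)/(\sqrt{2\pi}\,u^{u-1/2}e^{-u})\le e^{1/(12u)}$ for $u>0$.
Therefore
\[
\E\,e^{W/4}\le e^{1/(12x)}\sqrt{y/x}\,\Big(\frac xN\Big)^{x}
\Big(2+\frac ry\Big)^{y}
\le e^{1/6}\sqrt3\cdot4^{-x}\,2^{y}e^{r/2}
=e^{1/6}\sqrt3\,(2e)^{r/2}\le e^{r+1}.\qedhere
\]
\end{proof}

We call $(\pi,\G)$ \emph{admissible} if $\G$ is a DAG consistent with $\pi$ and
has in-degree at most $Kd$. In particular, $(\hat\pi,\hat\G)$ is admissible. For
an admissible pair, let
\[
z_{j\pi}^{(k)}=X^{(k)}b_{0j\pi}^{(k)},\qquad
V_{j\pi\G}^{(k)}=\operatorname{span}\Big(\{X^{(k)}a_{0j\pi}^{(k)}\}\cup
\{X_i^{(k)}:i\in\pa_j(\G)\}\Big).
\]
The true regression function contributes only one dimension to this space,
however many parents $j$ has in $\G_{0\pi}^{(k)}$. We set
$W_{\pi\G}=\sum_{k,j}W(z_{j\pi}^{(k)},V_{j\pi\G}^{(k)})$ and
\[
\Ev_1:=\big\{W_{\pi\G}\le8(|\G|+2p)\log p\ \text{ for all admissible }
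(\pi,\G)\big\}.
\]

\begin{lemma}\label{lem:E1}
We have $\PP(\Ev_1)\ge1-p^{-p}$.
\end{lemma}

\begin{proof}
Fix an admissible pair. Since $B_{0\pi}^{(k)T}\Sigma_0^{(k)}B_{0\pi}^{(k)}=I$,
the $Kp$ vectors $z_{j\pi}^{(k)}$ are independent and standard Gaussian. Reveal
them group by group, and within each group in the order $\pi$. By triangularity,
$X_i^{(k)}$ is a linear combination of the vectors $z_{l\pi}^{(k)}$ with
$\pi(l)\le\pi(i)$. Hence $V_{j\pi\G}^{(k)}$ is determined before
$z_{j\pi}^{(k)}$ is revealed. Its dimension is at most
$|\pa_j(\G)|+1\le Ks\le n_k/4$. Applying Lemma~\ref{lem:mgf} conditionally at
each step gives
\[
\E\,e^{W_{\pi\G}/4}\le\prod_{k,j}e^{|\pa_j(\G)|+2}
=e^{K(|\G|+2p)}\le p^{|\G|+2p}.
\]
Each permutation allows $\binom p2$ possible edges, and so
\[
\E\sum_{(\pi,\G)}p^{-2|\G|}e^{W_{\pi\G}/4}
\le p^{2p}\,p!\,\Big(1+\frac1p\Big)^{\binom p2}
\le p^{2p}\,p!\,e^{(p-1)/2}\le p^{3p}.
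\]
The last step follows by induction on $p$, because $(1+1/p)^p\ge e^{1/2}$. By
Markov's inequality, with probability at least $1-p^{-p}$ the sum is at most
$p^{4p}$. Then so is each of its terms, which is the event $\Ev_1$.
\end{proof}

\subsubsection{Random event $\Ev_2$}

For $\kappa\ge1$, let
\[
\Ev_2:=\Big\{\kappa^{-1}v^T\Sigma_0^{(k)}v\le\frac{\|X^{(k)}v\|^2}{n_k}
\le\kappa\,v^T\Sigma_0^{(k)}v\ \text{ for all $k$ and all $v$ with }
\|v\|_0\le s\Big\}.
\]
Bounds of this kind are standard. We include the net argument because we allow
$\gamma$ to be arbitrarily large. It uses three textbook facts.
\begin{itemize}
\item An $N\times q$ standard Gaussian matrix has operator norm larger than
$\sqrt N+\sqrt q+t$ with probability at most $e^{-t^2/2}$
\cite[Theorem~II.13]{DS}.
\item For $0<\delta\le1$, the unit sphere of $\R^q$ has a $\delta$-net with at
most $(3/\delta)^q$ points \cite[Section~4.2]{vershynin}.
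\item Chernoff's bound gives $\PP(\chi_N^2\le xN)\le(ex)^{N/2}$ for $x>0$.
\end{itemize}

\begin{lemma}\label{lem:E2}
There is a constant $\kappa$, depending only on $\gamma$, such that
$\PP(\Ev_2)\ge1-e^{-m}$.
\end{lemma}

\begin{proof}
Fix $k$ and a set $S$ of $q=s\wedge p$ nodes, and write $N=n_k\ge2q$. The matrix
$Z=X_S^{(k)}([\Sigma_0^{(k)}]_{SS})^{-1/2}$ is standard Gaussian. Let $h>2$ and
$0<\varepsilon<1$. The largest singular value of $Z$ exceeds $h\sqrt N$ with
probability at most $e^{-(h-2)^2N/2}$. If it does not, and the smallest is below
$\varepsilon\sqrt N$, then $\|Zu\|\le2\varepsilon\sqrt N$ for some point $u$ of
a fixed $(\varepsilon/h)$-net. This has probability at most
$(3h/\varepsilon)^{N/2}(4e\varepsilon^2)^{N/2}=(12eh\varepsilon)^{N/2}$. Choose
first $h$ and then $\varepsilon$, depending only on $\gamma$, so that the two
bounds add up to at most $e^{-(2\gamma+1)N}$. There are at most
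$Kp^s\le e^{2\gamma m}$ pairs $(k,S)$, so a union bound proves the lemma with
$\kappa=h^2\vee\varepsilon^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\subsubsection{Bound from the midpoint}

The following deterministic inequality is the core of the argument.

\begin{lemma}\label{lem:basic}
Let $\lambda^2\ge32\rho$. On $\Ev_1$, every solution of~\eqref{eq:est} satisfies
\[
D+\lambda^2|\hat\G|\le4\lambda^2s_0,\qquad\text{where}\quad
D:=\frac1n\sum_k\big\|X^{(k)}(\hat B^{(k)}-B_{0\hat\pi}^{(k)})\big\|_F^2 .
\]
\end{lemma}

\begin{proof}
Let $\bar{\mathbf B}=(\hat{\mathbf B}+\mathbf B_{0\hat\pi})/2$. Applying the
parallelogram law to the squares in~\eqref{eq:F} and convexity to the terms
$-\log B^{(k)}_{jj}$ yields
\begin{equation}\label{eq:mid}
\frac n2D\le F(\hat{\mathbf B})+F(\mathbf B_{0\hat\pi})-2F(\bar{\mathbf B})
=\big[F(\hat{\mathbf B})-F(\mathbf B_{0\hat\pi})\big]
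+2\big[F(\mathbf B_{0\hat\pi})-F(\bar{\mathbf B})\big].
\end{equation}
The true model is feasible and $F(\mathbf B_{0\hat\pi})=F(\mathbf B_{0\pi_0})$.
By optimality, the first bracket is therefore at most
$n\lambda^2(s_0-|\hat\G|)$.

For the second bracket, fix $j$ and $k$, drop the superscript, and write
$z=z_{j\hat\pi}$ and $V=V_{j\hat\pi\hat\G}$. Both $X\hat a_j$ and
$Xa_{0j\hat\pi}$ lie in $V$. Hence, modulo $V$, we have
$X\bar b_j\equiv\bar B_{jj}X_j$ and $z\equiv[B_{0\hat\pi}]_{jj}X_j$. It follows
that $X\bar b_j=tz-v$ with $t=\bar B_{jj}/[B_{0\hat\pi}]_{jj}>0$ and some
$v\in V$. The $(j,k)$ term of the second bracket thus equals
$\|z\|^2-\|tz-v\|^2+2n_k\log t$, which is at most $W(z,V)$ by~\eqref{eq:W}. So
the second bracket is at most $W_{\hat\pi\hat\G}$.

Finally, $n\lambda^2\ge32\log p$ and $n\lambda^2s_0\ge32p\log p$. On $\Ev_1$,
inequality~\eqref{eq:mid} therefore gives
\[
\frac n2D\le n\lambda^2(s_0-|\hat\G|)+16(|\hat\G|+2p)\log p
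\le n\lambda^2\Big(2s_0-\frac12|\hat\G|\Big).\qedhere
\]
\end{proof}

\subsubsection{Frobenius norm and number of edges}

We work on $\Ev_1\cap\Ev_2$, which has probability at least $1-p^{-p}-e^{-m}$ by
Lemmas~\ref{lem:E1} and~\ref{lem:E2}. Lemma~\ref{lem:basic} gives
$|\hat\G|\le4s_0$. Each column of $\hat B^{(k)}-B_{0\hat\pi}^{(k)}$ has at most
$s$ non-zero entries, so $\Ev_2$ and Condition~\ref{c:eig} give
\begin{equation}\label{eq:B}
\sum_k w_k\|\hat B^{(k)}-B_{0\hat\pi}^{(k)}\|_F^2
\le\frac{\kappa D}{\Lambda_{\min}}
\le\frac{4\kappa}{\Lambda_{\min}}\lambda^2s_0 .
\end{equation}

We next return to the parameters $(A,\Omega)$. Fix $j$ and $k$, and let
$(\hat a,\hat\omega,\hat b)$ and $(a,\omega,b)$ be the estimated and the true
parameters of this node and group under the order $\hat\pi$. Replacing $\hat a$
by zero is feasible and does not increase the penalty. Optimality thus implies
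\[
\hat\omega=\|X_j^{(k)}-X^{(k)}\hat a\|^2/n_k\le\|X_j^{(k)}\|^2/n_k
\le\kappa\sigma_0^2=:M .
\]
We also have $\omega\le\sigma_0^2\le M$, and $\|b\|^2\le1/\Lambda_{\min}$
because $b^T\Sigma_0^{(k)}b=1$. The $j$th entries of $\hat b$ and $b$ are
$\hat\omega^{-1/2}$ and $\omega^{-1/2}$, whence
$|\sqrt{\hat\omega}-\sqrt\omega|\le M\|\hat b-b\|$. Together with the identity
$\hat a-a=\sqrt{\hat\omega}\,(b-\hat b)+(\sqrt\omega-\sqrt{\hat\omega})\,b$,
this shows that
\[
|\hat\omega-\omega|\le2M^{3/2}\|\hat b-b\|,\qquad
\|\hat a-a\|\le\big(\sqrt M+M/\sqrt{\Lambda_{\min}}\big)\|\hat b-b\| .
\]
Squaring, summing over $j$ and $k$ with weights $w_k$, and using~\eqref{eq:B}
proves~\eqref{eq:frob}.

It remains to count edges. Let $\bar s=\sum_k w_k|\G_{0\hat\pi}^{(k)}|$. An
entry of $A_{0\hat\pi}^{(k)}$ that exceeds $\sqrt\rho/\eta_0$ in absolute value
either corresponds to an edge of $\hat\G$, or contributes at least
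$\rho/\eta_0^2$ to $\|\hat A^{(k)}-A_{0\hat\pi}^{(k)}\|_F^2$. Hence
Condition~\ref{c:beta} and~\eqref{eq:frob} give
\[
(1-\eta_1)\bar s\le|\hat\G|+CL\eta_0^2s_0 .
\]
Condition~\ref{c:overlap} at $\pi_0$ and Condition~\ref{c:min} give
$s_0\le c_t\sum_k w_k|\G_0^{(k)}|\le c_t\bar s$. Condition~\ref{c:overlap} at
$\hat\pi$ gives $\bar s\le|\G_{0\hat\pi}^\un|\le c_t\bar s$. These inequalities
and $|\hat\G|\le4s_0$ imply~\eqref{eq:edges}, and the last assertion of the
theorem follows. \qed

\subsection{Verification of Example~\ref{ex}}\label{app:example}

Here $s_0=(p-1)/2$ and $\rho\sim2\log p/n$, so the edge weight
$\theta=2\sqrt\rho/\eta_0$ tends to zero. The matrix $\Sigma_0$ is block
diagonal, with blocks
$\left(\begin{smallmatrix}1&\theta\\ \theta&1+\theta^2\end{smallmatrix}\right)$
and a final entry $1$. For every $\pi$, the graph $\G_{0\pi}$ has one edge per
block, of weight $\theta$ or $\theta/(1+\theta^2)$, and both weights exceed
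$\sqrt\rho/\eta_0$ once $\theta<1$. Since $(\log p)^4\le n\le p$, the upper
bounds in Conditions~\ref{c:d} and~\ref{c:d0} tend to infinity. Thus all eight
conditions hold for large $p$, with $\sigma_0^2=2$, $\Lambda_{\min}=1/3$,
$c_t=1$ and $\eta_1=0$.

Let $r_{ij}=X_i^TX_j/(\|X_i\|\|X_j\|)$. By Bernstein's inequality
\cite[Section~2.8]{vershynin} and a union bound, all entries of
$X^TX/n-\Sigma_0$ are $\mathcal{O}(\sqrt{\log p/n})$ with probability tending to
one. The true correlations are at most $\theta$. Hence, for a universal constant
$C_1$, the event
\[
\mathcal C=\big\{r_{ij}^2\le C_1\rho/\eta_0^2\ \text{ for all }i\ne j\big\}
\]
has probability tending to one. We take $p$ so large that
$\PP(\mathcal C)\ge1/2$ and $C_1\rho/\eta_0^2\le1/2$.

For (i), let $T=(p/n)^{3/4}(\log p)^{1/4}$. Since $n\log p=o(p)$, we have
$nT=o(p)$ and $\lambda^2s_0=Lp\log p/n=o(T^2)$, and $T\to\infty$. The column
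$X_p$ is standard Gaussian and independent of the others, and $\mathcal C$
depends on it only through its direction. Therefore
\[
\PP\big(\mathcal C\cap\{\|X_p\|^2\ge nT\}\big)
\ge\tfrac12\PP(\chi^2_n\ge nT)\ge\tfrac12\PP(\chi^2_2\ge nT)
=\tfrac12e^{-nT/2}=e^{-o(p)} .
\]
On this event, since node $p$ has at most one parent, every solution has
$\hat\omega_p\ge(1-\max_{i\ne p}r_{ip}^2)\|X_p\|^2/n\ge T/2$. But
$\omega_{0p\pi}=1$ for all $\pi$, so the left-hand side of~\eqref{eq:frob} is at
least $(T/2-1)^2$, which eventually exceeds $C\lambda^2s_0$.

For (ii), giving node $j$ the single parent $i$ raises the maximized value of
$\ell_n$ by $-\log(1-r_{ij}^2)$. On $\mathcal C$ this is at most
$2r_{ij}^2\le2C_1\rho/\eta_0^2$, which is less than the penalty $L\rho$ when
$L\eta_0^2>2C_1$. In that case no solution contains an edge. \qed

\end{document}
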